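\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frr}{\mathfrak r}
\newcommand{\fru}{\mathfrak u}
\newcommand{\bfk}{\mathbf k}
\newcommand{\w}{\mathbf w}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent\textsc{Proof.} }
\newcommand{\done}{\ $\Box$\medskip}

\title{Root partitions and the cohomology of\\ Lie poset algebras of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\g$ be any subalgebra, solvable or not, containing a split Cartan subalgebra of a simple Lie algebra of Chevalley type. We show that $H^*(\g,\g)$ is the tensor product of the cohomology of the reductive part of $\g$ with the skew part of the homology of a simplicial complex defined by the roots alone. The formula holds in characteristic zero and in characteristics greater than the Coxeter number, and in each type it fails for every other prime. For Lie poset algebras of type A it is the theorem of Coll and Gerstenhaber. In types B, C and D we also compute $H^2(\g,\g)$ from the generating poset, and show that the equivariant homotopy type of its nerve does not determine the higher cohomology.
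\end{abstract}

\section{Introduction}

A subset $\Psi$ of an irreducible reduced root system $\Phi$ is \emph{closed} if it contains every root which is a sum of two of its members. Let $\s=\h\oplus\bigoplus_{\alpha\in\Phi}\s_\alpha$ be the Chevalley algebra of simply connected type over a field $\bfk$ of characteristic $p\ge0$. Write $\ell$ for its rank and $N$ for its Coxeter number. A closed $\Psi$ defines a subalgebra $\g=\h\oplus\bigoplus_{\alpha\in\Psi}\s_\alpha$, and when $p=0$ or $p>N$ every subalgebra containing $\h$ has this form. One has $\g=\frr\ltimes\fru$, where the reductive algebra $\frr\supset\h$ has the roots $\Psi_r=\Psi\cap-\Psi$ and the nilpotent ideal $\fru$ has the remaining roots $\Psi_u$. We always choose the positive roots $\Phi^+$ to contain $\Psi_u$. If $\frr=\h$, then $\g$ is called a \emph{Lie poset algebra}.

A Lie poset subalgebra of $\mathfrak{sl}(N)$ is given by a poset with $N$ elements. If $\Sigma$ is the nerve of this poset and $p=0$ or $p>N$, then Coll and Gerstenhaber, \cite{CG}, proved that
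\begin{equation}\label{typeA}
H^*(\g,\g)\;\cong\;\bigwedge\h^\vee\otimes\tilde H^*(\Sigma,\bfk),
\end{equation}
and they suggested that something similar might hold in all Chevalley types. Coll, Mayers and Russoniello, \cite{CMR}, showed that \eqref{typeA} is false as it stands in type C. They asked whether the cohomology of every Lie poset algebra is simplicial, what the simplicial object should be, and whether it is related to the nerve of a generating poset. Outside type A the cohomology has been known for special families. It vanishes for Borel subalgebras, \cite{LL}, and for complex parabolic subalgebras, \cite{T}. Frobenius two-step solvable Lie poset algebras have $H^2(\g,\g)=0$, \cite{CMR}. Most recently Coll and Hylton, \cite{CH}, extending work of Elashvili and Rakviashvili in type A, proved that for a complex seaweed algebra $H^*(\g,\g)$ is the tensor product of $H^*(\frr,\mathbb C)$ with the center of $\g$.

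We answer the questions of \cite{CMR} with a formula valid for every closed $\Psi$. Let $\theta=\sum m_i\alpha_i$ be the highest root, so $N=1+\sum m_i$. Take a set $\Omega$ of $N$ points. Give one of them, $o$, the weight $-\theta$, and for each $i$ give $m_i$ of them the weight $\alpha_i$. The weight $\wt B$ of a subset $B$ is the sum of the weights of its points. A \emph{root partition} is a partition of $\Omega$ in which the weight of every part is a root. These form a poset $\Pi$ under refinement, whose least element $\hat0$ is the partition into points. Call a root partition \emph{foreign} if some part not containing $o$ has weight outside $\Psi$, and let $\Delta=\Delta(\Psi)$ be the nerve of the poset of foreign partitions other than $\hat0$. (If $\hat0$ is the only foreign partition, then $\Delta$ consists of the empty simplex. If there are none, then $\Delta$ is void and all its reduced homology is zero.) The group $\Gamma=\prod S_{m_i}$ of weight preserving permutations of $\Omega$ acts on $\Delta$. Set
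$$\cH^j\;=\;\tilde H_{N-3-j}(\Delta,\bfk)^{\sgn},$$
where the superscript denotes the subspace on which $\Gamma$ acts by the sign character. Our main result, Theorem \ref{main}, is that for $p=0$ or $p>N$,
\begin{equation}\label{formula}
H^n(\g,\g)\;\cong\;\bigoplus_{i+j=n}H^i(\frr,\bfk)\otimes\cH^j.
\end{equation}
The bound on the characteristic cannot be improved: in each type, and for each prime $p\le N$, some Lie poset algebra violates \eqref{formula} (Theorem \ref{sharp}). In type A the group $\Gamma$ is trivial and $\Delta$ is a subdivision of the Alexander dual of $\Sigma$, so \eqref{formula} contains \eqref{typeA}. For a Lie poset algebra of any type it gives
\begin{equation}\label{H2}
H^2(\g,\g)\;\cong\;\Big(\bigwedge\nolimits^2\h^\vee\otimes\cH^0\Big)\;\oplus\;\big(\h^\vee\otimes\cH^1\big)\;\oplus\;\cH^2.
\end{equation}

In types B, C and D there is a generating poset, and its nerve $\Sigma$ carries an involution. We show that for $j\le2$ the space $\cH^j$ is the anti-invariant cohomology of $\Sigma$ in type C, and of an explicit subcomplex in types B and D. This decides absolute rigidity, i.e., the vanishing of $H^2(\g,\g)$, for all classical Lie poset algebras. In higher degrees there are correction terms, which we determine as the first term of a spectral sequence; an example in $\mathfrak{sp}(8)$ shows that they cannot be dropped. We have no similarly small model in the exceptional types, and we do not compute obstructions.

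Two known ideas lie behind the proof of \eqref{formula}. The homology of the full partition lattice gives the multilinear part of a free Lie algebra, cf.\ \cite{Fr}, and repeated generators can be handled by taking skew invariants, as was done by Schechtman and Varchenko, \cite{SV}. The point here is that when only parts whose weights are roots are allowed, Kostant's theorem forces the root spaces of $\s$ to appear in place of the free Lie algebra.

\section{Three lemmas on weights}

Except in \S\ref{small} we assume that $p=0$ or $p>N$. Then $\s$ is simple and has a nondegenerate invariant form, $[\s_\alpha,\s_\beta]=\s_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root, and the order of $\Gamma$ is invertible in $\bfk$. Extension of scalars changes no dimensions, so in the proofs we may take $\bfk$ algebraically closed. Chain and cochain complexes are graded by the weight lattice $X$. A subscript $\lambda\in X$ refers to this grading, which for $p>0$ is finer than that defined by $\h$. Let $\rho$ be half the sum of the positive roots and $\n$ the sum of the positive root spaces. We use two standard facts, \cite[VI, \S1, Props.\ 19 and 22]{B}:
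\begin{itemize}
\item[(a)] a closed subset of $\Phi^+$ contains every root which is a sum of any number of its members;
\item[(b)] a closed set containing no pair of opposite roots lies in a positive system.
\end{itemize}
The first lemma is an estimate of a kind familiar in modular cohomology, cf.\ \cite{FP}.

\begin{lemma}\label{lattice}
Suppose that $p>N$, that $S$ is a subset of some positive system, and that $\beta\in\Phi\cup\{0\}$. If $\sum_{\alpha\in S}\alpha-\beta=p\nu$ with $\nu\in X$, then $\nu=0$.
\end{lemma}

\pf For a root $\gamma$, the sum $\sum_{\alpha>0}|\langle\alpha,\gamma^\vee\rangle|$ depends only on the Weyl orbit of $\gamma$. Taking $\gamma$ dominant shows that it is at most $2(N-1)$. As $|\langle\beta,\gamma^\vee\rangle|\le3$, we have $p\,|\langle\nu,\gamma^\vee\rangle|\le2N+1<2p$ for all $\gamma$. So $\nu$ is zero or conjugate to a minuscule weight. The index of the root lattice in $X$ is at most $N$, hence prime to $p$, so $\nu$ is in the root lattice. That lattice contains no minuscule weight.\done

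In particular the elements of $\Phi\cup\{0\}$ are distinct as functions on $\h$, which is why every subalgebra containing $\h$ comes from a closed set. The next lemma is the usual Casselman--Osborne argument. In it $\n_r=\frr\cap\n$.

\begin{lemma}\label{central}
Let $M$ be a finite-dimensional $X$-graded $\frr$-module and $\lambda\in X$. If a central element $z$ of $U(\frr)$ annihilates the Verma module $V(\lambda)$ and is invertible on $M$, then $H^*(\n_r,M)_\lambda=0$. If $\lambda=0$, then also $H^*(\frr,M)=0$.
\end{lemma}

\pf The actions of $z$ on $\Ext^*_{\frr}(V,M)$ through $V$ and through $M$ agree, so this group vanishes whenever $zV=0$. Taking $V=\bfk$ gives the second assertion. Taking $V=V(\lambda)$ and using Shapiro's lemma gives $H^*(\h\ltimes\n_r,M\otimes\bfk_{-\lambda})=0$. By the theorem on toral semidirect products in \cite{CG}, this group is $\bigwedge\h^\vee\otimes H^*(\n_r,M\otimes\bfk_{-\lambda})^{\h}$, and the second factor contains $H^*(\n_r,M)_\lambda$.\done

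We need Kostant's theorem, \cite{K}, in the following form. Let $(M,\lambda)$ be $(\bfk,0)$ or $(\s,\theta)$. Then every weight of the homology $H_*(\n,M)$ is $\rho-w(\lambda+\rho)$ for some $w$ in the Weyl group. By Polo and Tilouine, \cite[\S2.1]{PT}, this remains true in characteristic $p$ provided that $\langle\lambda+\rho,\gamma^\vee\rangle\le p$ for all roots $\gamma$. (They show that the homology over $\mathbb Z_{(p)}$ is free with Kostant's weights.)

\begin{lemma}\label{kostant}
(i) $H_*(\n,\bfk)_\beta=0$ if $\beta\in\Phi^+$ is not simple. (ii) $H_*(\n,\s)_{-\beta}=0$ if $\beta\in\Phi^+\cup\{0\}$ and $\beta\ne\theta$.
\end{lemma}

\pf Suppose first that Kostant's theorem applies. If (i) failed, then $|\rho-\beta|=|\rho|$, so $\langle\rho,\beta^\vee\rangle=1$ and $\beta$ would be simple. If (ii) failed, then $|\rho+\beta|=|\rho+\theta|$, which is impossible since $(\rho,\beta)<(\rho,\theta)$ and $|\beta|\le|\theta|$.

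Now $\langle\rho,\gamma^\vee\rangle\le N-1$, and $\langle\theta,\gamma^\vee\rangle\le2$ except in $G_2$, where it may be $3$. So only (ii) for $G_2$ and $p=7$ remains. Let $a,b$ be the simple roots, with $(a,a)=2$ and $(b,b)=6$. The Casimir element acts on $V(\beta)$ by $(\beta,\beta+2\rho)$. For $\beta=0,\,a,\,b,\,a+b,\,2a+b,\,3a+b$ this is $0,4,12,10,12,18$, while on $\s$ it acts by $24$. Since $H_*(\n,\s)_{-\beta}$ is dual to $H^*(\n,\s)_\beta$, Lemma \ref{central} with $\frr=\s$ disposes of every $\beta$ except $a+b$. In weight $-(a+b)$ the chain complex has, in terms of a Chevalley basis, the basis
$$e_{-\theta}\otimes e_a\wedge e_{a+b};\qquad e_{-\theta}\otimes e_{2a+b},\quad e_{-2a-b}\otimes e_a;\qquad e_{-a-b}$$
in degrees $2,1,0$. Both boundary maps are nonzero, as $[e_a,e_{a+b}]$ and $[e_a,e_{-2a-b}]$ are nonzero. The complex is therefore exact.\done

\section{Reduction to a nilpotent subalgebra}

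Set $\Psi^+=\Psi\cap\Phi^+$ and $\frk=\g\cap\n=\n_r\ltimes\fru$. By (a), a cochain of weight zero on $\frk$ with values in $\s$ takes its values in $\g$. The invariant form therefore identifies $C^*(\frk,\g)_0=C^*(\frk,\s)_0$ with the dual of the chain complex $C_*(\frk,\s)_0$.

\begin{theorem}\label{reduction}
$\qquad H^*(\g,\g)\;\cong\;H^*(\frr,\bfk)\otimes H^*(\frk,\g)_0.$
\end{theorem}

\pf Let $R$ be the connected reductive subgroup of the Chevalley group which has Lie algebra $\frr$ and contains the maximal torus. Let $\rho_r$ be half the sum of $\Psi_r^+=\Psi_r\cap\Phi^+$. The central subalgebra $Z=U(\frr)^R$ acts on a module of highest weight $\lambda$ by a character $\chi_\lambda$. By the theorem of Harish-Chandra, extended to $p>0$ by Kac and Weisfeiler, $\chi_\lambda=\chi_0$ implies that
\begin{equation}\label{linked}
\lambda+\rho_r-w\rho_r\in pX\quad\text{for some $w$ in the Weyl group of $\Psi_r$;}
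\end{equation}
see \cite[\S9]{J}. The standard hypotheses of \cite{J} hold for a separable central cover of $R$, because $p$ exceeds the Coxeter number of every component of $\Psi_r$.

The complex $C=C^*(\fru,\g)$ consists of finite-dimensional $R$-modules, and the action of $Z$ commutes with that of $R$ and with the coboundary. Hence $C=C'\oplus C''$, where $C'$ is the generalized eigenspace of $\chi_0$ and $C''$ is the sum of the others.

We claim that $\frr$ acts trivially on $C'$. Let $\lambda$ be the highest weight of a composition factor of the $R$-module $C'$, and choose $w$ as in \eqref{linked}. As $\lambda$ is a weight of $C$, we have $\lambda=\beta-\sum_{\alpha\in S}\alpha$ with $\beta\in\Phi\cup\{0\}$ and $S\subset\Psi_u$. Also $\rho_r-w\rho_r=\sum_{\alpha\in S'}\alpha$ for some $S'\subset\Psi_r^+$. Therefore
$$\lambda+\rho_r-w\rho_r\;=\;\beta-\sum_{\alpha\in S\cup-S'}\alpha.$$
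The set $\Psi_u\cup-\Psi_r^+$ is closed and contains no opposite roots, so by (b) it lies in a positive system. By Lemma \ref{lattice}, or directly from \eqref{linked} if $p=0$, we get $\lambda+\rho_r=w\rho_r$. Since $\lambda$ is dominant for $\Psi_r^+$, this forces $w=1$ and $\lambda=0$. Thus $0$ is the only weight of $C'$, which proves the claim.

Since $\g=\frr\ltimes\fru$ and $\frk=\n_r\ltimes\fru$, the complexes $C^*(\g,\g)$ and $C^*(\frk,\g)_0$ are the total complexes of $C^*(\frr,C)$ and $C^*(\n_r,C)_0$. Some element of $\ker\chi_0$ is invertible on $C''$, so by Lemma \ref{central} the summand $C''$ contributes no cohomology to either. By the claim, $C^*(\frr,C')=C^*(\frr,\bfk)\otimes C'$ and $C^*(\n_r,C')_0=C'$. Hence $H^*(\g,\g)\cong H^*(\frr,\bfk)\otimes H^*(C')$ and $H^*(\frk,\g)_0\cong H^*(C')$.\done

\section{Root partitions}\label{partitions}

Call a nonempty $B\subset\Omega$ a \emph{block} if $\wt B\in\Phi\cup\{0\}$. If $o\notin B$, then $\wt B$ is positive, and if $o\in B$, then $\wt B=-\wt(\Omega\setminus B)$. So $\Omega$ is the only block of weight zero, and two blocks have the same weight exactly when they are conjugate under $\Gamma$. Let $\Gamma_B$ be the subgroup of $\Gamma$ fixing all points outside $B$, and for $\pi\in\Pi$ set $\Gamma_\pi=\prod_{B\in\pi}\Gamma_B$. Taking coinvariants under a subgroup $G$ of $\Gamma$, indicated by a subscript $G$, is exact.

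Consider the Lie algebra $L=\s\otimes\bfk[t_x:x\in\Omega]$, on which $\Gamma$ acts by permuting the variables, and write $t_B=\prod_{x\in B}t_x$. If $\pi=\{B_0,\dots,B_j\}$ is a partition of a block $B$ into blocks, let $K_\pi\subset\bigwedge^{j+1}L$ be the span of the elements
$$y_0t_{B_0}\wedge\dots\wedge y_jt_{B_j},\qquad y_i\in\s_{\wt B_i},$$
where $\s_0=\h$. The Chevalley--Eilenberg boundary $\partial$ merges two parts of $\pi$ and brackets the corresponding $y_i$. The direct sum $K(B)$ of all these $K_\pi$ is therefore a complex.

\begin{lemma}\label{blocks}
Setting every $t_x=1$ identifies $K(B)_{\Gamma_B}$ with $C_*(\n,\bfk)_{\wt B}$ if $o\notin B$. If $o\in B$, it identifies $K(B)_{\Gamma_B}$ with $C_*(\n,\s)_{\wt B}$, up to sign and a shift of degree, the part containing $o$ supplying the coefficient. If $\#B\ge2$, then $K(B)_{\Gamma_B}$ is acyclic.
\end{lemma}

\pf The map commutes with the boundaries. If $o\notin B$, the $\Gamma_B$-orbits of partitions of $B$ into blocks correspond to the multisets of positive roots with sum $\wt B$. If $o\in B$, they correspond to the multisets of positive roots whose sum, added to some element of $\Phi^-\cup\{0\}$, is $\wt B$. When a root is repeated, a permutation exchanging two parts of that weight acts on $K_\pi$ by $-1$, and the orbit contributes nothing to the coinvariants. Otherwise the stabilizer of $\pi$ acts trivially on $K_\pi$, and the orbit contributes one copy of $K_\pi$. These copies map isomorphically onto the summands of the Chevalley--Eilenberg complex indexed by the corresponding sets of roots. Finally, if $\#B\ge2$, then $\wt B$ is neither a simple root nor $-\theta$, and Lemma \ref{kostant} applies.\done

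Write $K=K(\Omega)$, and from now on place $K_\pi$ in degree $N-\#\pi$, so that $\partial$ raises degree. Denote by $\partial_{\pi'\pi}:K_\pi\to K_{\pi'}$ the components of $\partial$. The line $K_{\hat0}$ affords the sign character of $\Gamma$.

A lower ideal $I$ of $\Pi$ gives two complexes. The first is the quotient $K^I=\bigoplus_{\pi\in I}K_\pi$ of $K$. The second, $D^I$, has as a basis in degree $r$ the chains $\hat0=\pi_0<\pi_1<\dots<\pi_r$ in $I$. Its coboundary inserts one more element of $I$ in all possible ways, with sign $(-1)^s$ if $s$ members of the chain lie above the new one. Thus $H^r(D^I)$ is the reduced cohomology in degree $r-1$ of the nerve of $I\setminus\{\hat0\}$. Define
$$\phi^I:D^I\otimes K_{\hat0}\longrightarrow K^I,\qquad(\pi_0,\dots,\pi_r)\otimes u\;\longmapsto\;\partial_{\pi_r\pi_{r-1}}\cdots\partial_{\pi_1\pi_0}u.$$
This preserves degrees, is compatible with $\Gamma$, and is a map of complexes. For insertion above $\pi_r$ corresponds to applying $\partial$, while insertion between $\pi_{i-1}$ and $\pi_i$ produces the factor $\sum_\pi\partial_{\pi_i\pi}\partial_{\pi\pi_{i-1}}$, which is a component of $\partial^2=0$.

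\begin{theorem}\label{comparison}
Let $I$ be a lower ideal of $\Pi$, and let $G$ be a subgroup of $\Gamma$ which preserves $I$ and contains $\Gamma_\pi$ for all $\pi\in I$. Then $\phi^I$ induces a quasi-isomorphism on $G$-coinvariants.
\end{theorem}

\pf We use induction on $\#I$, for all $G$ at once; the empty ideal is trivial. Choose a maximal element $\pi$ of $I$ and remove its $G$-orbit, leaving an ideal $I'$. Let $D_\pi$ be the subcomplex spanned by the chains ending at $\pi$, and let $\phi_\pi:D_\pi\otimes K_{\hat0}\to K_\pi$ be the restriction of $\phi^I$. The map between the kernels of $D^I\otimes K_{\hat0}\to D^{I'}\otimes K_{\hat0}$ and $K^I\to K^{I'}$ is obtained from $\phi_\pi$ by inducing from the stabilizer of $\pi$ to $G$. That stabilizer contains $\Gamma_\pi$ as a normal subgroup. By the inductive hypothesis for $I'$ and the five lemma, it is enough to show that $\phi_\pi$ is a quasi-isomorphism on $\Gamma_\pi$-coinvariants.

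This is clear for $\pi=\hat0$. Otherwise let $J=\{\pi'<\pi\}$ and $\bar J=J\cup\{\pi\}$. The complex $D^{\bar J}$ is acyclic because the nerve of $\bar J\setminus\{\hat0\}$ is a cone. In $K^{\bar J}$ the boundary merges only parts lying in the same part of $\pi$, so exterior multiplication gives an isomorphism of complexes
$$(K^{\bar J})_{\Gamma_\pi}\;\cong\;\bigotimes_{B\in\pi}K(B)_{\Gamma_B}.$$
Some $B\in\pi$ has at least two points, so this too is acyclic, by Lemma \ref{blocks}. Hence $\phi^{\bar J}$ is a quasi-isomorphism on $\Gamma_\pi$-coinvariants. So is $\phi^J$, by induction, since $\Gamma_{\pi'}\subset\Gamma_\pi$ for $\pi'<\pi$. The five lemma now gives the same for $\phi_\pi$.\done

We can now prove \eqref{formula}.

\begin{theorem}\label{main}
Suppose that $p=0$ or $p>N$, and let $\g=\frr\ltimes\fru$ be any subalgebra of $\s$ containing $\h$. Then $H^j(\frk,\g)_0\cong\cH^j$ for all $j$, and
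$$H^n(\g,\g)\;\cong\;\bigoplus_{i+j=n}H^i(\frr,\bfk)\otimes\tilde H_{N-3-j}(\Delta(\Psi),\bfk)^{\sgn}.$$
\end{theorem}

\pf By (a), applied to $\Psi^+$, a coarsening of a partition which is not foreign is again not foreign. So the foreign partitions form a $\Gamma$-stable lower ideal $I$. The kernel $K'$ of $K\to K^I$ is the sum of those $K_\pi$, including $K_{\{\Omega\}}$, for which all parts not containing $o$ have weights in $\Psi^+$. Lemma \ref{blocks} with $B=\Omega$ shows that $K_\Gamma$ is acyclic and identifies $K'_\Gamma$ with $C_*(\frk,\s)_0$, the $j$-chains lying in degree $N-1-j$. The long exact sequence and Theorem \ref{comparison} give
$$H_j(\frk,\s)_0\;\cong\;H^{N-2-j}\big((K^I)_\Gamma\big)\;\cong\;\big(\tilde H^{N-3-j}(\Delta,\bfk)\otimes\sgn\big)_\Gamma.$$
Dualizing gives the first assertion, and the second follows from Theorem \ref{reduction}.\done

The sign character can be absorbed into the space. The boundary of the simplex with vertex set $\Omega$ is an $(N-2)$-sphere on whose top homology $\Gamma$ acts by $\sgn$. Hence $\cH^j$ is the ordinary reduced homology, in degree $2N-4-j$, of the quotient by $\Gamma$ of the join of $\Delta$ with this sphere.

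For a Lie poset subalgebra of $\mathfrak{sl}(N)$, the points of $\Omega$ are the edges of a cycle with vertices $1,\dots,N$, and the blocks are its arcs. A root partition is given by the set of at least two vertices at which the cycle is cut, and it is foreign exactly when this set is not a chain of the poset. Passing to complements shows that $\Delta$ is the barycentric subdivision of the Alexander dual of $\Sigma$. So $\cH^j\cong\tilde H^j(\Sigma,\bfk)$, and we recover \eqref{typeA}.

\section{Small characteristic}\label{small}

\begin{theorem}\label{sharp}
For every $\Phi$ and every prime $p\le N$ there is a closed $\Psi\subset\Phi^+$ for which \eqref{formula} is false.
\end{theorem}

\pf If $p=N$, then $\s=\mathfrak{sl}(p)$. Its Borel subalgebra contains the scalar matrices, so $H^0(\g,\g)\ne0$, but $\Delta$ is void.

If $p<N$, it suffices to find a closed $\Psi\subset\Phi^+$ with
\begin{equation}\label{unimodular}
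\sum_{\alpha\in\Psi}\alpha\in pX\qquad\text{and}\qquad\#\Psi\ge N-1.
\end{equation}
For then $\g$ is unimodular, so in degree $d=\dim\g=\ell+\#\Psi$ one has $H^d(\g,\g)\cong\g/[\g,\g]\ne0$. On the right of \eqref{formula} with $n=d$, either $i>\ell$ or $N-3-j\le-2$, so every term vanishes.

For $p=2$ take $\Psi=\Phi^+$. For odd $p$ let $q$ be the largest multiple of $p$ less than $N$, so $2q\ge N$. Choose a positive root $\beta$, long if possible, with $\langle\rho,\beta^\vee\rangle=q$. The set $\Psi$ of positive roots made negative by the reflection $s_\beta$ is closed, and its sum is $\rho-s_\beta\rho=q\beta$. If $\beta$ is long, then $\langle\alpha,\beta^\vee\rangle=1$ for all $\alpha\in\Psi$ other than $\beta$. Pairing the sum with $\beta^\vee$ then gives $\#\Psi=2q-1\ge N-1$.

If $\beta$ is short, the same argument in the dual root system gives $\#\Psi=2\hgt\beta-1$, so we need $\hgt\beta\ge N/2$. Long roots attain every value of $q$ up to $\langle\rho,\theta^\vee\rangle$, which leaves only the following cases.
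$$\begin{array}{c|c|c|c}
\text{type}&N&q&\hgt\beta\\\hline
B_\ell&2\ell&2\ell-1&\ell\\
C_\ell&2\ell&\ell<q<2\ell&q-1\\
F_4&12&9,\,10,\,11&6,\,7,\,8\\
G_2&6&5&3
\end{array}$$
In each of them $\hgt\beta\ge N/2$, so \eqref{unimodular} holds.\done

\section{Orthogonal and symplectic Lie poset algebras}

Again let $p=0$ or $p>N$, and let $\g$ be a Lie poset algebra of type B, C or D. Index the standard basis of the natural module by $\cP=\{\pm1,\dots,\pm\ell\}$, with $0$ adjoined in type B. Write $\bar x=-x$, and let $\w_x=-\w_{\bar x}$ be the weight of the basis vector $x$. Put $\epsilon=-1$ in type C and $\epsilon=1$ in types B and D. Then $\s$ consists of the matrices $Y$ with
\begin{equation}\label{matrices}
Y_{\bar y\bar x}=-\eta_x\eta_yY_{xy},
\end{equation}
where the $\eta_x$ are signs with $\eta_{\bar x}=\epsilon\eta_x$.

Give $\cP$ the order generated by the relations $x\prec y$ for which $\w_x-\w_y\in\Psi$; this is essentially the generating poset of \cite{CMR}. By (a), a root $\w_x-\w_y$ lies in $\Psi$ exactly when $x\prec y$. If $\epsilon=1$ and $a\prec\bar a$, then the open interval $(a,\bar a)$ is not empty, since $2\w_a$ is not a root.

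The map $x\mapsto\bar x$ reverses the order and gives a simplicial involution $\sigma$ of the nerve $\Sigma$ of $\cP$. A superscript $\pm$ will denote the corresponding eigenspace of $\sigma$, and coefficients are always in $\bfk$. For $a\prec\bar a$ there is also an involution $\tau_a$ on the oriented simplices containing both $a$ and $\bar a$. It replaces each vertex $x$ strictly between them by $\bar x$. All these involutions commute where they are defined.

Define $t:C_n(\frk,\s)_0\to C_n(\Sigma)$ by giving $[x_0,\dots,x_n]$, where $x_0\prec\dots\prec x_n$, the coefficient
$$\sum_{s\in S_n}\sgn(s)\,(Y_{s(1)})_{x_0x_1}\cdots(Y_{s(n)})_{x_{n-1}x_n}\,Y_{x_nx_0}$$
in $t(Y\otimes Y_1\wedge\dots\wedge Y_n)$. This is the standard antisymmetrization map to the Hochschild chains of the incidence algebra of $\cP$, taken relative to the diagonal matrices and with coefficients in the full matrix algebra. The Hochschild boundary there is the simplicial one, so $t$ is a chain map up to sign. It is the transpose of the map used in \cite{CG}; for trace maps in the presence of an involution, cf.\ \cite{LP}.

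\begin{lemma}\label{trace}
The map $t$ is injective. Its image consists of those $c\in C_*(\Sigma)^-$ such that, for every $a\prec\bar a$, the part of $c$ supported on simplices containing $a$ and $\bar a$ is multiplied by $-\epsilon$ under $\tau_a$.
\end{lemma}

\pf For $n=0$ this says that $\h\cong C_0(\Sigma)^-$, so let $n\ge1$. We first check that the image has the stated symmetries. Reflect a segment of $r$ edges running from $a$ to $\bar a$. By \eqref{matrices} the product of its entries is multiplied by $(-1)^r\epsilon$. Reversing the $r$ factors gives the sign $(-1)^{r(r-1)/2}$, and reversing the $r-1$ inner vertices changes the orientation by $(-1)^{(r-1)(r-2)/2}$. The product of these signs is $-\epsilon$. For $\sigma$ the corresponding signs are $(-1)^{n+1}$, $(-1)^{n(n-1)/2}$ and $(-1)^{n(n+1)/2}$, with product $-1$.

Attach to a simplex the multiset of its \emph{steps} $\w_{x_{i-1}}-\w_{x_i}$. This is constant on each orbit of the involutions, and an orbit supports at most one independent chain with the stated symmetries. It supports none in the following cases.
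\begin{itemize}
\item $\epsilon=1$ and $x_i=\bar x_{i-1}$ for some $i$. Then $\tau_{x_{i-1}}$ fixes the oriented simplex but is required to act by $-1$.
\item $\epsilon=1$ and $x_n=\bar x_0$. Then $\sigma\tau_{x_0}$ reverses the orientation but is required to act by $1$.
\item A step is repeated. Then the simplex has edges $u\prec v$ and $\bar v\prec\bar u$ between consecutive vertices, with $v\preceq\bar v$. If $v=0$, then $\tau_u$ fixes the oriented simplex but must act by $-1$. If not, $\tau_u\tau_v$ reverses the orientation but must act by $1$.
\end{itemize}
In all other cases the steps form a set $S\subset\Psi$ whose sum $\beta$ is a root. Such sets index a basis of $C_n(\frk,\s)_0$. The image of the basis element indexed by $S$ involves exactly the simplices with set of steps $S$, each through a single nonzero term. It remains to show that for every such $S$ these simplices exist and form one orbit.

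Regard each root $\w_u+\w_v$ in $S\cup\{-\beta\}$ as an edge with ends labelled $u$ and $v$. Since these roots add to zero, the ends can be matched in pairs with labels $u,\bar u$. Any such matching strings the edges into circuits. The roots in a circuit add to zero, so the circuit contains $-\beta$; hence there is only one circuit. Removing $-\beta$ and reading the rest in either direction gives two simplices with steps $S$, interchanged by $\sigma$, and every simplex with steps $S$ arises in this way. As the vertices of a simplex are distinct, at most two matched pairs have labels $u,\bar u$, and at most one if $u=0$. If there are two, say with $u\prec\bar u$, then exchanging partners reverses the portion of the circuit between them, which is the effect of $\tau_u$. Any two matchings differ by such exchanges.\done

For a poset $Q$ let $E(Q)$ be the graded space with $E^i(Q)=\tilde H^{i-1}(Q)$. Thus $E(\emptyset)$ is $\bfk$ in degree zero, and $E$ carries joins to tensor products. For a graded space $E$ let $S^\pm E$ be the $\pm1$ eigenspace of $u\otimes v\mapsto(-1)^{|u||v|}v\otimes u$ on $E\otimes E$. For each nonempty chain $A=\{a_1\prec\dots\prec a_m\}$ with $a_m\prec\bar a_m$, set
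$$E_A\;=\;S^\epsilon E(\cP_{\prec a_1})\;\otimes\;\bigotimes_{i=1}^{m-1}S^-E\big((a_i,a_{i+1})\big)\;\otimes\;E\big((a_m,\bar a_m)\big)^\epsilon,$$
with all degrees raised by $m-1$.

\begin{theorem}\label{spectral}
There is a spectral sequence converging to $\cH^*$ whose first term, graded by total degree, is $H^*(\Sigma)^-\oplus\bigoplus_AE_A$.
\end{theorem}

\pf Let $C_\emptyset=C_*(\Sigma)^-$. For nonempty $A$, the simplices containing $A\cup\bar A$ span a quotient complex of $C_*(\Sigma)$, on which $\sigma$ and the $\tau_{a_i}$ act. Let $C_A$ be the summand on which $\sigma=-1$ and every $\tau_{a_i}=\epsilon$. The projections $C_A\to C_{A'}$ for $A\subset A'$, taken with alternating signs, give a sequence of complexes
\begin{equation}\label{resolution}
0\longrightarrow C_*(\frk,\s)_0\stackrel{t}{\longrightarrow}C_\emptyset\longrightarrow\bigoplus_{\#A=1}C_A\longrightarrow\bigoplus_{\#A=2}C_A\longrightarrow\cdots.
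\end{equation}
This is exact. To see it, sort the simplices by the set of those $a\prec\bar a$ for which they contain both $a$ and $\bar a$, and split each resulting summand of $C_\emptyset$ into joint eigenspaces of these $\tau_a$. Let $W$ be the set of $a$ with eigenvalue $\epsilon$ on a given eigenspace. That eigenspace survives in $C_A$ exactly when $A\subset W$. It therefore contributes the augmented cochain complex of the simplex on $W$, which is exact unless $W$ is empty. By Lemma \ref{trace}, the eigenspaces with $W$ empty make up the image of $t$.

Dualizing \eqref{resolution} and filtering by $\#A$ gives a spectral sequence converging to $H^*(\frk,\g)_0\cong\cH^*$. In it the cohomology of the dual of $C_A$ appears with its degree lowered by $m=\#A$. The link of $A\cup\bar A$ is the join of $(a_m,\bar a_m)$ with $\cP_{\prec a_1}$, the intervals $(a_i,a_{i+1})$, and the mirror images of these. A simplex with $r$ vertices in the link has dimension $2m-1+r$, hence total degree $m-1+r$.

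Now apply the K\"unneth formula. The involution $\tau_{a_m}$ acts as $\sigma$ on $(a_m,\bar a_m)$, and its eigenvalue is $\epsilon$. The product $\tau_{a_i}\tau_{a_{i+1}}$ has eigenvalue $1$. It exchanges $(a_i,a_{i+1})$ with its mirror image and also transposes $a_{i+1}$ and $\bar a_{i+1}$, so the exchange alone has eigenvalue $-1$. Likewise $\sigma\tau_{a_1}$ has eigenvalue $-\epsilon$, so the exchange of $\cP_{\prec a_1}$ with its mirror image has eigenvalue $\epsilon$. The contribution of $C_A$ is therefore $E_A$.\done

In type C let $\Sigma_0=\Sigma$. In types B and D let $\Sigma_0$ be the subcomplex of $\Sigma$ obtained by deleting every simplex which contains a pair $a\prec\bar a$ with $a$ minimal in $\cP$.

\begin{theorem}\label{low}
For a Lie poset algebra of type B, C or D one has $\cH^j\cong H^j(\Sigma_0)^-$ for $j\le2$. If $\ell\ge2$, then $\g$ is absolutely rigid if and only if these three spaces vanish.
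\end{theorem}

\pf If $Q$ is not empty, then $S^\pm E(Q)$ lies in degrees at least $2$, while $S^-E(\emptyset)=0$. The last factor of $E_A$ lies in positive degrees, since either $\epsilon=-1$ or $(a_m,\bar a_m)$ is not empty. So $E_A$ lies in degrees at least $3$ unless $\epsilon=1$ and $A=\{a\}$ with $a$ minimal. Call such $A$ exceptional.

For exceptional $A=\{a\}$ we have $\sigma\tau_a=-1$ on all simplices containing $a$ and $\bar a$, so in the definition of $C_A$ the condition on $\tau_a$ follows from that on $\sigma$. No simplex contains two minimal elements. Hence the map from $C_\emptyset$ to the sum of the exceptional $C_A$ is onto, with kernel $C_*(\Sigma_0)^-$.

Form the total complex of the $C_A$ in \eqref{resolution}. The terms with $A$ nonempty and not exceptional form a subcomplex with no homology in degrees below $3$. The quotient is quasi-isomorphic to $C_*(\Sigma_0)^-$. The long exact sequence gives $H_j(\frk,\s)_0\cong H_j(\Sigma_0)^-$ for $j\le2$, and we dualize. The last assertion follows from \eqref{H2}.\done

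\section{Some examples}

If $\g$ is parabolic, then no partition is foreign, and Theorem \ref{main} gives $H^*(\g,\g)=0$ in characteristic zero and for all $p>N$. For a complex seaweed algebra, the theorem of \cite{CH} amounts to the statement that $\cH^j=0$ for $j>0$.

The role of the sign character can be seen in $B_2$. Let $a$ be the short and $b$ the long simple root, and write $\Omega=\{o,b,a_1,a_2\}$. There are four root partitions with three parts, in which the part with two points is $\{a_i,b\}$ or $\{o,a_i\}$, and six with two parts. These are the vertices and edges of a complete graph on four vertices. For $\g=\h$ all are foreign, so $\Delta$ is this graph, subdivided. Its first homology has dimension three, and the skew part has dimension two, in agreement with $\cH^0=\h$. For $\Psi=\{b,a+b,2a+b\}$, the complex $\Delta$ consists of two disjoint edges of the graph, which $\Gamma$ interchanges. So $\cH^1=\bfk$, the other $\cH^j$ vanish, and $H^2(\g,\g)\cong\h^\vee$. The corresponding deformations move the weight of $\s_{a+b}$ away from the midpoint of the other two weights.

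The counterexample to \eqref{typeA} in \cite{CMR} has type $C_3$ and $\Psi=\{\w_i+\w_j:1\le i<j\le3\}$. Its nerve is a hexagon, yet the algebra is absolutely rigid. Here $\sigma$ is a half turn, so $H^*(\Sigma)^-=0$, and there is no $a\prec\bar a$. Theorem \ref{spectral} therefore shows that all of $H^*(\g,\g)$ vanishes.

Finally, Theorem \ref{low} does not extend to $j=3$. In $\mathfrak{sp}(8)$ let $\Psi$ consist of all the positive roots except $\w_1-\w_2$ and $2\w_4$. The poset is
$$\{1,2\}\;\prec\;3\;\prec\;\{4,\bar4\}\;\prec\;\bar3\;\prec\;\{\bar2,\bar1\},$$
where elements within the same braces are incomparable. The nerve is a join with the edge $\{3,\bar3\}$, so it contracts equivariantly to the midpoint of that edge. If $A$ contains $1$ or $2$, then $E_A$ has the factor $S^-E(\emptyset)=0$. The only other chain is $A=\{3\}$, and $E_A=S^-E(\{1,2\})\otimes E(\{4,\bar4\})^-$ is one-dimensional and lies in degree $3$. Hence
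$$H^n(\g,\g)\;\cong\;\bigwedge\nolimits^{n-3}\h^\vee\qquad\text{for all }n.$$
The Borel subalgebra of $\mathfrak{sp}(8)$ also has an equivariantly contractible nerve, but its adjoint cohomology is zero. So in type C no invariant of the equivariant homotopy type of the nerve of the generating poset can take the place of $\cH^*$ in \eqref{formula}.

\end{document}
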